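\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Lang}{\mathcal L}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\sys}{\mathbb V}
\newcommand{\nat}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ave}{Ave}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Ultrapowers and duality]{Banach spaces with isometric ultrapowers whose duals have no isomorphic ultrapowers}
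\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable Banach space $X$ such that, for every countably incomplete ultrafilter $\U$, the spaces $(X_\U)^*$ and $(X^*)_\U$ have no isomorphic ultrapowers. Thus isomorphism of ultrapowers does not pass to duals, and axiomatizability does not pass to preduals, even up to isomorphism. There are also continuum many separable spaces with isometric ultrapowers whose duals pairwise have no isomorphic ultrapowers. These results come from a general construction. It associates with each relational structure $M$ a Banach space $X(M)$ such that the isomorphism type of any ultrapower of $X(M)^*$ determines the full second order theory of $M$.
\end{abstract}

\maketitle

This article is concerned with whether the ultrapowers of a Banach space determine those of its dual. Write $X\equiv Y$ when $X$ and $Y$ have linearly isometric ultrapowers, and $X\sim Y$ when they have linearly isomorphic ultrapowers. The first relation means that $X$ and $Y$ belong to the same axiomatizable classes, that is, classes closed under isometries, ultraproducts and ultraroots. The second one is the basic relation of the isomorphic model theory of Banach spaces, developed by Stern, Henson, Moore and Heinrich \cite{St,HM,HH}; see \cite{ACCGM} for a later account. Does $X\sim Y$ imply $X^*\sim Y^*$? An equivalent question is whether $(X_\U)^*\sim(X^*)_\U$ holds for all $X$ and $\U$.

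For superreflexive spaces the answer is positive, since then $(X_\U)^*=(X^*)_\U$. Raynaud \cite{R} uses this to carry his axiomatizability theorems for Nakano, Orlicz and mixed norm spaces from exponents above $2$ to exponents in $(1,2)$. The argument is not available at the exponent $1$. There the isometric statement is known to fail: by results of Henson \cite{He}, $\ell_1\equiv\ell_1\oplus_1L_1$ while $\ell_\infty\not\equiv\ell_\infty\oplus_\infty L_\infty$. But these two duals are isomorphic, and the general theory comes close to a positive answer for the relation $\sim$. By the local duality of ultrapowers (\cite{St}, \cite[\S7]{H}), each of the spaces $X^*$ and $(X_\U)^*$ is contractively complemented in an ultrapower of the other. When $X$ is isomorphic to its square, Pe\l czy\'nski's decomposition method, used as in \cite[\S4]{ACCGM}, then gives $(X_\U)^*\sim X^*$. In general, no property inherited by ultrapowers and complemented subspaces can separate these two spaces. To our knowledge the question has remained unanswered.

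We show that the answer is negative, and we measure the failure. With every structure $M$ in a countable relational language we associate a Banach space $X(M)$, which is separable if $M$ is countable. The main result, Theorem \ref{main}, gives in particular
\[
X(M)^*\sim X(N)^*\quad\Longrightarrow\quad M\text{ and }N\text{ satisfy the same second order sentences.}
\]
For finite languages the converse holds too. On the other hand, $X(M)\equiv X(N)$ as soon as $M$ and $N$ cannot be distinguished by playing with finite sets. For instance, for sets without structure, $X(\nat)\equiv X(\mathbb R)$ but $X(\nat)^*\not\sim X(\mathbb R)^*$.

The article is arranged as follows. Section \ref{sec:prelim} collects standard facts. In Section \ref{sec:finite} we construct finite dimensional spaces on which every operator is close to a scalar, and whose subspaces of small dimension embed well into $L_1$. Random spaces of this kind go back to Gluskin \cite{Gl}. Gluing them together, and extracting multiplicative functionals from their operators, are ideas of Szarek \cite{Sz} and Mankiewicz \cite{M}. In Section \ref{sec:encoding} we use these spaces to encode a sequence of operators between $L_1$-spaces in a single Banach space, in such a way that isomorphisms between ultrapowers of the duals can be decoded.

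Section \ref{sec:main} contains the main result. We encode the maps between the spaces $\ell_1(M^k)$ which are induced by permuting, repeating and deleting coordinates. An isomorphism and its inverse then give two signed measures on a space of partial isomorphisms. A flow argument produces from these measures a total isomorphism, which is shown to respect the second order structure. Two earlier results are related to this section. Saveliev and Shelah \cite{SS} proved that ultrafilter extensions of discrete structures do not preserve elementary equivalence. Khanaki and Poitevin \cite{KP} recover a linear order from the isometric structure of a renormed Hilbert space.

Section \ref{sec:cons} gives the consequences announced in the abstract. It also contains a strengthening of the negative solution to the Schroeder--Bernstein problem \cite{Go}: two separable spaces, each contractively complemented in the other, may have no isomorphic ultrapowers. Our spaces are not reflexive, and we do not settle the duality question for reflexive spaces or for Banach lattices.

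All Banach spaces are real. Ultrafilters are allowed to be principal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ultrapowers}
For a bounded subset $\Delta$ of $X$, we denote by $\Delta_\U$ the set of elements of $X_\U$ represented by families in $\Delta$.

\begin{fact}\label{facts}
i) For ultrafilters $\U,\V$ there is an ultrafilter $\W$ such that $(X_\U)_\V=X_\W$ canonically, for all $X$.

ii) $X\equiv Y$ iff every sentence of continuous logic has the same value in $X$ and $Y$. In particular $X\equiv X_\U$. Both $\equiv$ and $\sim$ are equivalence relations, and in their definitions the same ultrafilter may be used on both sides.

iii) $((X^*)_\U)^*$ is finitely representable in $X$.

iv) The classes of $L_1$-spaces and of algebras $C(\Omega)$, $\Omega$ compact, are closed under ultrapowers. If $\dim E<\infty$, then $(E\widehat\otimes X)_\U=E\widehat\otimes X_\U$ and $L(E,X)_\U=L(E,X_\U)$ isometrically.
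\end{fact}

For i) and ii) see \cite[Theorem 10.7]{HI}, \cite[\S5]{BBHU} and \cite[\S4]{ACCGM}. Assertion iii) combines local duality with local reflexivity; for it and for iv) see \cite{H}. Recall also that $L_1(\mu;E)=E\widehat\otimes L_1(\mu)$.

\subsection{Second order logic}
Let $\Lang$ be a countable relational language. Equality is always allowed in formulas. We put $[k]=\{1,\dots,k\}$ and view $k$-tuples as maps defined on $[k]$. The ultrapower of an $\Lang$-structure $M$ is denoted by $M^\U$.

Let $M^{\rm II}$ be the many-sorted structure obtained by adding to $M$, for each $k\ge1$, the set of all subsets of $M^k$, together with the membership relation. We write $M\equiv_2N$ if $M^{\rm II}$ and $N^{\rm II}$ are elementarily equivalent. This says that $M$ and $N$ satisfy the same second order sentences.

\subsection{Measures on power sets}
If $J$ is countable, the set $2^J$ of its subsets is a compact metrizable space. The sets $\{D:D\supset\sigma\}$, with $\sigma\subset J$ finite, are closed under finite intersections, include the whole space and generate the Borel sets. This gives:

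\begin{fact}\label{unique}
A finite signed Borel measure on $2^J$ is determined by its values on the sets $\{D:D\supset\sigma\}$, $\sigma$ finite.
\end{fact}

\section{Finite dimensional spaces with few operators}\label{sec:finite}

\subsection{A generic set of vectors}
Let $H=\mathbb R^d$, with Euclidean norm $|\cdot|$. For an operator $b$ on $H$, let $\|b\|_H$ be its operator norm, and put
\[
\tau(b)=d^{-1}\operatorname{tr}b,\qquad \|b\|_2=\tau(b^*b)^{1/2}.
\]
Let $\eps$ be a random vector uniformly distributed on $\{\pm d^{-1/2}\}^d$. Then $\tau(b)=\E\langle b\eps,\eps\rangle$.

\begin{lemma}\label{generic}
Let $n\ge1$ and $0<\delta<1$. For all large $d$ there is a set $G\subset\{\pm d^{-1/2}\}^d$ of cardinality $m=nd^3$ such that:

i) $|\langle g,g'\rangle|\le\delta$ for distinct $g,g'\in G$;

ii) $\mathbb P(\max_{g\in G}|\langle\eps,g\rangle|>\delta)\le\delta$;

iii) $\E|\langle\eps,h\rangle|\le2\Ave_{g\in G}|\langle g,h\rangle|$ for all $h\in H$;

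iv) whenever $\|b\|_H\le1$, all but at most $\delta m$ elements $g\in G$ satisfy
\[
|\langle bg,g\rangle-\tau(b)|\le\delta\quad\text{and}\quad
|\langle bg,g'\rangle|\le\delta\ \text{ for all }g'\in G\setminus\{g\}.
\]
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_m$ be independent copies of $\eps$. We show that each property holds with probability tending to $1$ as $d\to\infty$. For $|h|\le1$ we have $\mathbb P(|\langle\eps,h\rangle|>t)\le2e^{-dt^2/2}$. This gives ii), and i) in the stronger form
\begin{equation}\label{eq:orth}
|\langle g_i,g_j\rangle|\le d^{-1/3}\qquad(i\ne j).
\end{equation}

If $|h|=1$, Khintchine's inequality gives $(2d)^{-1/2}\le\E|\langle\eps,h\rangle|\le d^{-1/2}$. By Hoeffding's inequality, the average of the $|\langle g_j,h\rangle|$ is less than $0.6\,d^{-1/2}$ with probability at most $e^{-m/(50d)}$. The sphere has a net of mesh $0.1\,d^{-1/2}$ with at most $(30\sqrt d)^d$ points. A union bound gives iii).

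For iv), first fix $b$ with $\|b\|_H\le1$. Call $j$ \emph{bad} if $|\langle bg_j,g_j\rangle-\tau(b)|>\delta/2$, or if one of $|\langle bg_j,g_i\rangle|$, $|\langle bg_i,g_j\rangle|$ exceeds $\delta/2$ for some $i<j$. The variance of $\langle b\eps,\eps\rangle$ is at most $2/d$. Hence, conditionally on $g_1,\dots,g_{j-1}$, the index $j$ is bad with probability at most
\[
q=\frac8{d\delta^2}+4me^{-d\delta^2/8},
\]
which tends to $0$. Put $l=\lceil8/\delta^2\rceil$ and $\eta=\delta/(l+1)$. For large $d$, the probability that at least $\eta m$ indices are bad is at most $2^mq^{\eta m}\le e^{-m}$. The unit ball of operators has a $\delta/4$-net with at most $(12/\delta)^{d^2}$ elements. So we may assume that every $b$ in this net has fewer than $\eta m$ bad indices.

By \eqref{eq:orth}, for large $d$ the Gram matrix of any $l$ of the vectors has norm at most $2$. Thus, for given $i$, fewer than $l$ indices $j$ satisfy $|\langle g_j,b^*g_i\rangle|>\delta/2$. If $j$ is not bad and satisfies this inequality for some $i\ne j$, then $i>j$ and $i$ is bad. So for $b$ in the net, the inequalities of iv) hold with the bound $\delta/2$, except for at most $(l+1)\eta m=\delta m$ indices. Approximation by the net gives iv).
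\end{proof}

Integrating iii), we get for every linear map $a$ from $H$ into an $L_1$-space
\begin{equation}\label{eq:khin}
\E\|a\eps\|\le2\Ave_{g\in G}\|ag\|.
\end{equation}
Hilbert spaces embed isometrically into $L_1$-spaces. Since $(\E|a\eps|^2)^{1/2}\le2\E|a\eps|$ by the Khintchine--Kahane inequality, every operator $a$ on $H$ satisfies
\begin{equation}\label{eq:HS}
\|a\|_2\le4\Ave_{g\in G}|ag|.
\end{equation}

\subsection{The norms}
In this subsection $K,D\ge1$, and $G$ is given by Lemma \ref{generic} with $\delta=(6DK^5)^{-1}$.

\begin{notation}
For a weight $w:G\to[1,K]$, let $E(w)$ be the space $H$ with the norm
\[
\|h\|_w=\inf\Big\{\sum_{g\in G}w(g)|c_g|+K|z|:\ h=\sum_{g\in G}c_gg+z\Big\}.
\]
Then $|h|\le\|h\|_w\le K|h|$, and the dual norm is
\[
\|h\|_w^*=\max\Big(\frac{|h|}K,\ \max_{g\in G}\frac{|\langle h,g\rangle|}{w(g)}\Big).
\]
We write $E$ for $E(1)$.
\end{notation}

\begin{lemma}\label{scalar}
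Every operator $b$ on $E$ satisfies $\|b-\tau(b)\mathrm{Id}\|_2\le\frac3K\|b\|_{E\to E}$.
\end{lemma}

\begin{proof}
Assume $\|b\|_{E\to E}=1$. The eigenvalues of $b$ have modulus at most $1$, so $|\tau(b)|\le1$. Thus $c=b-\tau(b)\mathrm{Id}$ satisfies $\|c\|_{E\to E}\le2$ and $\|c\|_H\le2K$. Choose $g$ satisfying Lemma \ref{generic} iv) for both $c/(2K)$ and $c^*c/(4K^2)$. Since $\tau(c)=0$,
\[
|cg|^2\le\|cg\|_E\|cg\|_{E^*}\le2\max(|cg|/K,\,2K\delta).
\]
Hence $|cg|\le2/K$, and $\tau(c^*c)\le|cg|^2+4K^2\delta\le8/K^2$.
\end{proof}

The last step of the next proof is a form of Rosenthal's construction with independent random variables \cite{Ro}.

\begin{lemma}\label{local}
Every subspace $F$ of $E(w)$ of dimension at most $D$ is $12$-isomorphic to a subspace of $L_1$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $F$, and put $G_F=\{g\in G:|Pg|>K^{-2}\}$ and $l=\lceil2DK^4\rceil$. The Gram matrix of at most $l$ elements of $G$ is within $l\delta\le1/(2K)$ of the identity. The sum of $|Pg|^2$ over such elements is therefore at most $2D$, and so $G_F$ has fewer than $l$ elements. By polar decomposition there is an orthonormal family $(e_g)_{g\in G_F}$ with $|e_g-g|\le1/K$.

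Complete this family to an orthonormal basis $(e_i)$. Give $e_g$ the weight $w(g)$ and the added vectors the weight $K$, and call these weights $w_i$. Put
\[
\|h\|'=\inf\Big\{\sum w_i|c_i|+K|z|:\ h=\sum c_ie_i+z\Big\}.
\]
Since $\|e_i\|_w\le2w_i$, we have $\|h\|_w\le2\|h\|'$.

Conversely, let $h=\sum c_gg+z\in F$ with $\sum w(g)|c_g|+K|z|\le1$. Put $y=\sum_{g\notin G_F}c_gg$. Then
\[
|y|^2=\Big\langle y,\ h-\sum_{g\in G_F}c_gg-z\Big\rangle\le K^{-2}+\delta+|y|/K,
\]
so $|y|\le2/K$. Replacing $g$ by $e_g$ for $g\in G_F$ makes a Euclidean error of at most $1/K$. Hence $\|h\|'\le4$. The two norms are thus $8$-equivalent on $F$.

Let $\xi_i$ be independent $\{0,1\}$-valued variables with means $p_i=(w_i/K)^2$. For $h=\sum h_ie_i$ put
\[
\rho(h)=\E\Big(\sum\xi_ip_i^{-2}w_i^2h_i^2\Big)^{1/2}.
\]
The space $(H,\rho)$ embeds isometrically into $L_1(\ell_2)$, hence into $L_1$. We have $\rho(h)\le\sum w_i|h_i|$ and $\rho(h)\le K|h|$, so $\rho(h)\le\|h\|'$. Now choose $v$ with $|v_i|\le w_i$, $|v|\le K$ and $\langle h,v\rangle=\|h\|'$. The variable $\Sigma=\sum\xi_iv_i^2/w_i^2$ satisfies $\E(\Sigma\mid\xi_i=1)\le2$. The inequalities of Cauchy--Schwarz and Jensen give
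\[
\rho(h)\ge\sum_{v_i\ne0}|h_iv_i|\,\E(\Sigma^{-1/2}\mid\xi_i=1)\ge\|h\|'/\sqrt2.
\]
Finally, $8\sqrt2<12$.
\end{proof}

\section{Encoding operators in a Banach space}\label{sec:encoding}

\subsection{The construction}
Put $K_n=(n!)^7$ and $d_0=1$. For $n\ge1$ let $\delta_n=(6d_{n-1}K_n^5)^{-1}$. Choose $d_n>d_{n-1}$ and $G_n\subset H_n=\mathbb R^{d_n}$ by Lemma \ref{generic}, applied to $n$ and $\delta_n$. Split $G_n$ into $n$ parts $G_{n,1},\dots,G_{n,n}$ of equal size. We always take the first admissible choice in a fixed effective enumeration. The conditions of Lemma \ref{generic} are decidable by Tarski's theorem, so these data are computable; this is needed only for Theorem \ref{converse}.

Let $E_n$ be the space $E$ associated with $G_n$ and $K_n$. Let $E_{n,s}$ be the space $E(w)$ for the weight equal to $n^2$ on $G_{n,s}$ and to $1$ elsewhere. For $g\in G_{n,s}$ we have
\begin{equation}\label{eq:weights}
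\|g\|_{E_{n,s}}\le n^2,\qquad\|g\|_{E_{n,s}^*}\le n^{-2},\qquad\|g\|_{E_{n,t}}\le1\quad(t\ne s).
\end{equation}

\begin{definition}
An $L_1$-system $\sys=(V;u_1,u_2,\dots)$ consists of an $L_1$-space $V$ and contractions $u_s:V\to L_1(\mu_s)$, where $u_1$ is the identity of $V$. Its polar sets are
\[
\Delta_s=\{f\in V^*:|f(v)|\le\|u_sv\|\text{ for all }v\in V\}.
\]
\end{definition}

By the Hahn--Banach theorem, $\Delta_s$ is the image of the unit ball under $u_s^*$. Let $X_n(\sys)$ be the space $H_n\otimes V$ with the norm
\[
\|x\|=\sum_{s=1}^n\|(\mathrm{Id}\otimes u_s)x\|_{L_1(\mu_s;E_{n,s})},
\]
and put $X(\sys)=\big(\bigoplus_nX_n(\sys)\big)_{\ell_1}$. On $X_n(\sys)$ we have
\begin{equation}\label{eq:compare}
\|x\|_{E_n\widehat\otimes V}\le\|x\|\le n^3\|x\|_{E_n\widehat\otimes V}.
\end{equation}

\begin{definition}
A Banach space $X$ realizes $\sys$ if for every $n$ it is isometric to $X_n(\sys)\oplus_1Y_n$, where every linear map $a:H_n\to Y_n$ satisfies
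\begin{equation}\label{eq:rest}
\E\|a\eps\|\le24K_{n-1}\Ave_{g\in G_n}\|ag\|.
\end{equation}
\end{definition}

\begin{lemma}\label{realize}
For every ultrafilter $\U$, the space $X(\sys)_\U$ realizes the $L_1$-system $\sys_\U=(V_\U;(u_1)_\U,(u_2)_\U,\dots)$.
\end{lemma}

\begin{proof}
By \eqref{eq:khin}, inequality \eqref{eq:rest} holds for maps into $E_{k,s}$ when $k\ne n$. Indeed, for $k<n$ this space is $K_{n-1}$-isomorphic to a Hilbert space. For $k>n$, Lemma \ref{local} applies since $d_n\le d_{k-1}$. The inequality passes to vector-valued $L_1$-spaces, $\ell_1$-sums, subspaces and ultrapowers. So it holds for the ultrapower of $(\bigoplus_{k\ne n}X_k(\sys))_{\ell_1}$. Finally, $X_n(\sys)_\U=X_n(\sys_\U)$ by Fact \ref{facts} iv).
\end{proof}

\subsection{Decoding an isomorphism}

\begin{proposition}\label{decode}
Let $X$ and $X'$ realize the $L_1$-systems $\sys$ and $\sys'$, and assume $X^*\sim X'^*$. Then there are an ultrafilter $\W$, a constant $C$ and a surjective isomorphism $\widetilde T:(V^*)_\W\to(V'^*)_\W$ such that for all $s$
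\[
\widetilde T(\Delta_s)_\W\subset C(\Delta'_s)_\W,\qquad\widetilde T^{-1}(\Delta'_s)_\W\subset C(\Delta_s)_\W.
\]
\end{proposition}

\begin{proof}
Let $T$ be an isomorphism from $Z=(X^*)_\U$ onto $Z'=(X'^*)_\U$. Put $S=T^{-1}$ and $C=\max(\|T\|,\|S\|)$. Put also $W=(V^*)_\U$ and $W'=(V'^*)_\U$.

Fix $n\ge2$, and drop the index $n$ from $H,E,G,K,d,\delta$. For $h\in H$, let $J_h:V^*\to X^*$ be the adjoint of the map $x\mapsto\langle x_n,h\rangle\in V$, where $x_n$ is the component of $x$ in $H\otimes V$. Let $Q_h:X^*\to V^*$ be the adjoint of $v\mapsto h\otimes v$. We use the same letters for the ultrapowers of these maps, and on the primed side. By \eqref{eq:compare},
\begin{equation}\label{eq:JQ}
\|J_h\|\le\|h\|_{E^*},\qquad\|Q_h\|\le n^3\|h\|_E,\qquad Q_hJ_{h'}=\langle h,h'\rangle\mathrm{Id}.
\end{equation}
Define
\[
T_n=\E\,Q_\eps TJ_\eps:W\to W',\qquad S_n=\E\,Q_\eps SJ_\eps:W'\to W.
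\]

a) \emph{The polar sets are almost preserved.} Let $s\le n$ and $g\in G_{n,s}$. By \eqref{eq:weights}, we have $\|J_gf\|\le n^{-2}$ for $f\in\Delta_s$, and $\|g\otimes v\|\le n^2\|u'_sv\|+n\|v\|$ for $v\in V'$. By Hahn--Banach, $Q_g$ therefore maps the unit ball of $X'^*$ into $n^2\Delta'_s+n\Delta'_1$. Both facts pass to ultrapowers. Hence the operator $\Ave_{g\in G_{n,s}}Q_gTJ_g$ maps $(\Delta_s)_\U$ into $C(\Delta'_s)_\U+\frac Cn(\Delta'_1)_\U$.

Let $f\in W$ and $\ell\in W'^*$ have norm one. By \eqref{eq:JQ}, the bilinear form $(h,h')\mapsto\ell(Q_hTJ_{h'}f)$ has Euclidean norm at most $Cn^3K$. Apply Lemma \ref{generic} iv) to it. The exceptional vectors form a proportion at most $n\delta$ of $G_{n,s}$, so
\[
\|T_n-\Ave_{g\in G_{n,s}}Q_gTJ_g\|\le Cn^3K(\delta+2n\delta)\le C/n.
\]
Consequently
\begin{equation}\label{eq:polar}
T_n(\Delta_s)_\U\subset C(\Delta'_s)_\U+\tfrac{2C}n(\Delta'_1)_\U\qquad(s\le n).
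\end{equation}
In particular $\|T_n\|\le2C$. The same statements hold for $S_n$.

\smallskip
b) \emph{The operators $S_n$ and $T_n$ are almost inverse.} Let $f\in W$ and $\ell\in W^*$ have norm one. Define $a:E\to Z'^*$ and $b:Z'^*\to E$ by
\[
ah=\ell\circ Q_hS,\qquad\langle b\zeta,h\rangle=\zeta(TJ_hf).
\]
By \eqref{eq:JQ}, $\|a\|\le Cn^3$, $\|b\|\le C$ and $\tau(ba)=\ell(f)$. Write $a=a_1+a_2$ according to the decomposition
\[
Z'^*=((X_n(\sys')^*)_\U)^*\oplus_1(((Y_n')^*)_\U)^*.
\]

By Fact \ref{facts} iii), $a_2$ satisfies \eqref{eq:rest}. Thus $\E\|a_2\eps\|\le24K_{n-1}Cn^3$. Outside an event of probability at most $\delta$ we have $\|\eps\|_{E^*}=1/K$. Moreover $\|\eps\|_{E^*}\le1$ and $\|a_2\eps\|\le Cn^3K$ everywhere. Therefore
\begin{equation}\label{eq:cross}
|\tau(ba_2)|\le C\,\E\big(\|a_2\eps\|\,\|\eps\|_{E^*}\big)
\le C^2n^3\Big(\frac{24K_{n-1}}K+\delta K\Big)\le\frac{25C^2}n.
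\end{equation}

To treat $a_1$, write $W'=C(\Omega)$. By Fact \ref{facts} iv) and \eqref{eq:compare}, $(X_n(\sys')^*)_\U$ is the space $C(\Omega;E^*)$ with an equivalent, smaller norm. Hence there are a finite positive Radon measure $\mu$ on $\Omega$ and an integrable function $\alpha:\Omega\to L(H)$ such that $a_1h$ is the vector measure $\alpha(\omega)h\,d\mu$, and
\[
\int\|\alpha(\omega)h\|_E\,d\mu\le Cn^3\|h\|_E.
\]
By \eqref{eq:HS}, $\int\|\alpha\|_2\,d\mu\le4Cn^3$. Define $\beta:\Omega\to L(H)$ by
\[
\langle\beta(\omega)h,h'\rangle=(Q_hTJ_{h'}f)(\omega).
\]
Then $\|\beta(\omega)\|_{E\to E}\le Cn^3$ and $\tau(ba_1)=\int\tau(\beta\alpha)\,d\mu$. The function $\tau(\beta)$ is $T_nf$. The measure $\langle\alpha h,h'\rangle\,d\mu$ is $\ell\circ Q_hSJ_{h'}$, so the measure $\tau(\alpha)\,d\mu$ is $\ell\circ S_n$. Lemma \ref{scalar} now gives
\[
|\tau(ba_1)-\ell(S_nT_nf)|\le\int\|\beta-\tau(\beta)\mathrm{Id}\|_2\,\|\alpha\|_2\,d\mu
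\le\frac{12C^2n^6}K\le\frac{12C^2}n.
\]
Together with \eqref{eq:cross}, this shows $\|S_nT_n-\mathrm{Id}\|\le37C^2/n$. By symmetry the same bound holds for $T_nS_n$.

\smallskip
c) Let $\V$ be a free ultrafilter on $\nat$. By b), $\widetilde T=\prod_\V T_n$ is an isomorphism from $W_\V$ onto $W'_\V$, with inverse $\prod_\V S_n$. Take $\W$ as in Fact \ref{facts} i). The required inclusions follow from \eqref{eq:polar}.
\end{proof}

\section{Recovering the second order theory}\label{sec:main}

\subsection{The spaces $X(M)$}
Let $M$ be an $\Lang$-structure. Let $I$ be the disjoint union of the sets $M^k$, $k\ge0$, and let $V=\ell_1(I)$, with unit vectors $(\mathbf e_x)$. The $L_1$-system $\sys(M)$ consists of the following maps, listed in an order which depends only on $\Lang$, and which is effective if $\Lang$ is finite.
\begin{enumerate}
\item[(S1)] The identity $u_1$.
\item[(S2)] The map $u_2:V\to L_1(\{\pm1\}^I)$ sending $\mathbf e_x$ to the Rademacher function of index $x$.
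\item[(S3)] For each $k\ge0$ and each quantifier-free formula $\chi$ in $k$ variables, including the true formula, the restriction to the subset of $M^k$ defined by $\chi$.
\item[(S4)] For each $j\ne k$ and $\pi:[j]\to[k]$, the map $V\to\ell_1(M^j)$ sending $\mathbf e_x$ to $\mathbf e_x$ if $x\in M^j$, to $\mathbf e_{x\circ\pi}$ if $x\in M^k$, and to $0$ otherwise.
\end{enumerate}
We put $X(M)=X(\sys(M))$. If $M$ is countable, this is an $\ell_1$-sum of a sequence of spaces isomorphic to $\ell_1$.

We now describe the objects to which Proposition \ref{decode} leads. Given ultrafilters $\U$ and $\W$, put
\[
\A_k=(\ell_1(M^k)_\U)^*,\qquad\F_k=(\A_k)_\W,\qquad\mathbf M=(M^\U)^\W.
\]
The $\F_k$ are pairwise disjoint bands in $((V_\U)^*)_\W$. A subset of $\mathbf M^k$ is \emph{internal} if it is a $\W$-ultraproduct of arbitrary subsets of $(M^\U)^k$. Thus $\mathbf M$ with its internal relations is the $\W$-ultrapower of $(M^\U)^{\rm II}$.

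\begin{lemma}\label{algebras}
Each $\F_k$ is an algebra of the form $C(\Omega)$, with the following structure.

i) Each $\pi:[j]\to[k]$ induces a unital homomorphism $\hat\pi:\F_j\to\F_k$, and this assignment respects compositions and identities. For $f\in\F_j$ and $f'\in\F_k$ we put $f\otimes f'=\hat\pi f\cdot\hat\pi'f'$, where $\pi,\pi'$ enumerate the first $j$ and the last $k$ elements of $[j+k]$.

ii) Each $x\in\mathbf M^k$ gives a character $f\mapsto f(x)$ and an idempotent $1_x$, which has value $1$ at $x$ and $0$ at the other points. They satisfy
\[
f1_x=f(x)1_x,\qquad(\hat\pi f)(x)=f(x\circ\pi),\qquad1_{(x,x')}=1_x\otimes1_{x'}.
\]

iii) For $f\in\F_k$, the function $x\mapsto f(x)$ is a uniform limit of linear combinations of indicators of internal sets. For each internal $R\subset\mathbf M^k$ there is an idempotent $e_R\in\F_k$ such that $x\mapsto e_R(x)$ is the indicator of $R$.

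iv) Let $\Delta_2$ be the second polar set of $\sys(M)_\U$. Every $f\in\F_k\cap(\Delta_2)_\W$ is the norm convergent sum $\sum_{x\in\mathbf M^k}f(x)1_x$.
\end{lemma}

\begin{proof}
The space $\A_k$ is an $L_\infty$-space, and contains $\ell_\infty(M^k)_\U$ as a weak* dense subalgebra. Define $\hat\pi:\A_j\to\A_k$ as the adjoint of the ultrapower of the map $\mathbf e_x\mapsto\mathbf e_{x\circ\pi}$. For $x=[x_i]\in(M^\U)^k$, put $f(x)=f([\mathbf e_{x_i}])$, and let $1_x$ be the class of the indicators of the points $x_i$. The identities in i) and ii) are clear on the subalgebras $\ell_\infty(M^k)_\U$. They extend to the $\A_k$, because multiplication is separately weak* continuous. For any $R\subset(M^\U)^k$, let $e_R$ be the weak* sum of the $1_x$, $x\in R$. Taking $\W$-ultraproducts gives i), ii) and the idempotents in iii). The approximation in iii) is obtained by rounding the values of a family representing $f$.

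For iv), let $v=[v_i]\in V_\U$ with $\|v_i\|\le1$. At most $1/\eta$ coordinates of $v_i$ exceed $\eta$ in modulus, and the other ones contribute at most $\eta$ to $\|v_i\|_{\ell_2}^2$. Hence
\[
\|(u_2)_\U v\|\le\lim_{i,\U}\|v_i\|_{\ell_2}=\Big(\sum_{x\in I^\U}\langle v,1_x\rangle^2\Big)^{1/2}.
\]
So every element of $\Delta_2$ has the form $\sum c_x1_x$ with $\sum c_x^2\le1$. It lies within $\eta$ of a linear combination of at most $\eta^{-2}$ of the $1_x$. This property passes to the $\W$-ultrapower. Projecting on $\F_k$, we find that $f$ is in the closed span of the pairwise orthogonal idempotents $1_x$, $x\in\mathbf M^k$, which proves iv).
\end{proof}

\subsection{Signed measures on partial bijections}
Let $A,B$ be countable sets. We identify partial bijections from $A$ to $B$ with their graphs. For $x\in A^k$ and $y\in B^k$ put $\sigma(x,y)=\{(x_i,y_i):i\in[k]\}$.

\begin{lemma}\label{flow}
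Let $\mu,\nu$ be finite signed Borel measures on $2^{A\times B}$, such that $|\mu|$ and $|\nu|$ are carried by the partial bijections. Put
\[
t(x,y)=\mu\{\phi:\phi\supset\sigma(x,y)\},\qquad t'(x,y)=\nu\{\phi:\phi\supset\sigma(x,y)\}.
\]
Assume that for all $k\ge0$
\begin{equation}\label{eq:sums}
\sum_{y\in B^k}t(x,y)t'(x,y)=1\quad(x\in A^k),\qquad
\sum_{x\in A^k}t(x,y)t'(x,y)=1\quad(y\in B^k).
\end{equation}
Call a partial bijection $\Gamma$ charged if the set $\{\phi:\phi\supset\Gamma\}$ has positive measure for both $|\mu|$ and $|\nu|$. Then there are charged $\Gamma_1,\dots,\Gamma_{2r+1}$ with
\[
\dom\Gamma_1=A,\quad\ran\Gamma_{2i-1}=\ran\Gamma_{2i},\quad\dom\Gamma_{2i}=\dom\Gamma_{2i+1},\quad\ran\Gamma_{2r+1}=B.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the image of $\mu\otimes\nu$ under $(\phi,\psi)\mapsto\phi\cap\psi$. For $x\in A^k$, the event that $\dom\Gamma$ contains all entries of $x$ is, up to a null set, the disjoint union over $y\in B^k$ of the events $\Gamma\supset\sigma(x,y)$. By \eqref{eq:sums} its $\lambda$-measure is $1$. By Fact \ref{unique}, the image of $\lambda$ under $\dom$ is the unit mass at $A$. Likewise its image under $\ran$ is the unit mass at $B$.

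Fix $D\subset A$. If $\phi,\psi$ are partial bijections and $\dom(\phi\cap\psi)=D$, then $\phi\cap\psi=\phi|_D=\psi|_D$. The image of $|\nu|$ under $\psi\mapsto\psi|_D$ has at most countably many atoms. By Fubini's theorem, for $|\mu|\otimes|\nu|$-almost every pair with $\phi|_D=\psi|_D$, this common value is one of these atoms. Thus $\lambda$ is purely atomic on $\{\Gamma:\dom\Gamma=D\}$. The same argument applies to ranges. So
\begin{equation}\label{eq:flow}
\sum_{\dom\Gamma=D}\lambda\{\Gamma\}=\begin{cases}1&D=A,\\0&D\ne A,\end{cases}\qquad
\sum_{\ran\Gamma=D'}\lambda\{\Gamma\}=\begin{cases}1&D'=B,\\0&D'\ne B.\end{cases}
\end{equation}

Form a bipartite multigraph, with the subsets of $A$ as left vertices and the subsets of $B$ as right vertices. Each $\Gamma$ with $\lambda\{\Gamma\}\ne0$ is an edge joining $\dom\Gamma$ to $\ran\Gamma$. All edges are charged. Consider the sum of $\lambda\{\Gamma\}$ over the edges of the connected component of the left vertex $A$. It converges absolutely. Grouping the edges by left endpoints and using \eqref{eq:flow}, we find that it equals $1$. Grouping them by right endpoints, we conclude that the component contains the right vertex $B$. A path from $A$ to $B$ gives the lemma.
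\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Let $M,N$ be structures in a countable relational language, and let $\U,\V$ be ultrafilters. If $(X(M)_\U)^*$ and $(X(N)_\V)^*$ have isomorphic ultrapowers, then $M^\U\equiv_2N^\V$. In particular, $X(M)^*\sim X(N)^*$ implies $M\equiv_2N$.
\end{theorem}

\begin{proof}
a) \emph{The matrices.} Apply Lemma \ref{realize} and Proposition \ref{decode}. With the resulting ultrafilter $\W$, let $\F_k,\mathbf M$ be associated with $M,\U$, and let $\F'_k,\mathbf N$ be associated with $N,\V$. Denote by $T$ the resulting isomorphism from the primed side to the unprimed side, and put $S=T^{-1}$. Everything proved below for $T$ has a counterpart for $S$.

By (S3) for the true formulas, $T$ maps $\F'_k$ onto $\F_k$. For the map (S4), the ultrapower of the polar set spans $\{f+\hat\pi f:f\in\F_j\}$. Therefore
\begin{equation}\label{eq:commute}
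T\hat\pi=\hat\pi T
\end{equation}
for $\pi:[j]\to[k]$, $j\ne k$. The case $j=k\ge1$ follows by factoring $\pi$ through $[k+1]$.

For $x\in\mathbf M^k$ and $y\in\mathbf N^k$ put
\[
t(x,y)=(T1_y)(x),\qquad t'(x,y)=(S1_x)(y).
\]
By (S3), both numbers vanish unless $x$ and $y$ satisfy the same quantifier-free formulas. The elements $1_x$ and $1_y$ belong to the ultrapowers of the second polar sets. So Lemma \ref{algebras} iv) gives
\[
T1_y=\sum_xt(x,y)1_x,\qquad S1_x=\sum_yt'(x,y)1_y,
\]
with countably many nonzero terms in each sum. Evaluating $TS1_x$ at $x$, and $ST1_y$ at $y$, we obtain
\begin{equation}\label{eq:bigsums}
\sum_{y\in\mathbf N^k}t(x,y)t'(x,y)=1,\qquad\sum_{x\in\mathbf M^k}t(x,y)t'(x,y)=1.
\end{equation}

\smallskip
b) \emph{Countable substructures.} Choose countable elementary substructures $(A,(\R_k))$ and $(B,(\R'_k))$ of $\mathbf M$ and $\mathbf N$, equipped with their internal relations. We require the following two conditions, and those obtained by exchanging the two sides.
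\begin{enumerate}
\item[(C1)] If $x\in A^k$ and $t'(x,y)\ne0$, then $y\in B^k$.
\item[(C2)] Let $a\in A^j$, $b\in B^j$, $R'\in\R'_k$, and let $0<p<q$ be rational. Put $f(x)=(T(1_b\otimes e_{R'}))(a,x)$ for $x\in\mathbf M^k$. Then some $R\in\R_k$ satisfies $\{|f|\ge q\}\subset R\subset\{|f|>p\}$.
\end{enumerate}
An internal set $R$ as in (C2) exists by Lemma \ref{algebras} iii). Starting from countable sets, each condition asks for countably many new elements. So a countable iteration of the L\"owenheim--Skolem theorem gives such substructures. By (C1) and \eqref{eq:bigsums}, equations \eqref{eq:sums} hold.

\smallskip
c) \emph{The measures.} Enumerate $A$ without repetitions, and let $z_k$ be the tuple of its first $k$ elements. Let $C(\Omega)$ be the completed inductive limit of the algebras $\F'_k$, for the integers $k\le|A|$, under the homomorphisms induced by the inclusions $[k]\subset[k+1]$.

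Each $x\in A^j$ can be written $x=z_k\circ\pi$, with $\pi$ determined by $k$. For $f\in\F'_j$, let $f[x]$ be the image of $\hat\pi f$ in $C(\Omega)$. It does not depend on $k$. The map $f\mapsto f[x]$ is a unital homomorphism, and $(f\otimes f')[x,x']=f[x]f'[x']$.

The functionals $f\mapsto(Tf)(z_k)$ on the $\F'_k$ have norm at most $\|T\|$, and they are compatible by \eqref{eq:commute}. They define a finite signed Radon measure $\mu_0$ on $\Omega$. By \eqref{eq:commute} again,
\begin{equation}\label{eq:integral}
\int f[x]\,d\mu_0=(Tf)(x)\qquad(f\in\F'_j,\ x\in A^j).
\end{equation}
Define a continuous map $\Phi:\Omega\to2^{A\times B}$ by
\[
\Phi(\omega)=\{(a,b)\in A\times B:1_b[a](\omega)=1\},
\]
and let $\mu$ be the image of $\mu_0$ under $\Phi$. The indicator of $\{\Phi\supset\sigma(x,y)\}$ is $1_y[x]$. Hence $\mu\{\phi:\phi\supset\sigma(x,y)\}=t(x,y)$.

Suppose that a finite $\sigma\subset A\times B$ is not a partial isomorphism. Then $t(x,y)=0$ whenever $\sigma(x,y)\supset\sigma$. By Fact \ref{unique}, the restriction of $\mu$ to $\{\phi:\phi\supset\sigma\}$ is zero. So $|\mu|$ is carried by the partial isomorphisms.

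In the same way, $S$ gives a measure $\nu$ on $2^{A\times B}$, carried by the partial isomorphisms, with $\nu\{\phi:\phi\supset\sigma(x,y)\}=t'(x,y)$. Lemma \ref{flow} applies to $\mu$ and $\nu$.

\smallskip
d) \emph{Charged maps preserve the second order structure.} Let $\Gamma$ be charged, with domain $D$ and range $D'$. By c) it is a partial isomorphism. We claim that for every $k\ge1$ it carries the family $\{R\cap D^k:R\in\R_k\}$ onto the family $\{R'\cap D'^k:R'\in\R'_k\}$.

The restriction of $\mu$ to $\{\phi:\phi\supset\Gamma\}$ is not zero. By Fact \ref{unique} there is a finite $\sigma$ such that
\[
\Omega_0=\{\Phi\supset\Gamma\cup\sigma\}
\]
has measure $c=\mu_0(\Omega_0)\ne0$. Adding finitely many elements of $\Gamma$ to $\sigma$ does not change $\Omega_0$. Since $\Gamma$ is countable, we may therefore assume
\[
|\mu_0|\big(\{\Phi\supset\sigma\}\setminus\Omega_0\big)<|c|/3.
\]
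Write $\sigma=\sigma(a,b)$. Let $R'\in\R'_k$ and $x\in D^k$. On $\Omega_0$ we have $1_{\Gamma x}[x]=1$. By Lemma \ref{algebras} ii), the $\{0,1\}$-valued function $e_{R'}[x]$ is then equal on $\Omega_0$ to the constant $e_{R'}(\Gamma x)$. By \eqref{eq:integral},
\[
\big|(T(1_b\otimes e_{R'}))(a,x)-c\,e_{R'}(\Gamma x)\big|
=\Big|\int_{\{\Phi\supset\sigma\}\setminus\Omega_0}e_{R'}[x]\,d\mu_0\Big|<|c|/3.
\]
Apply (C2) with $|c|/3<p<q<2|c|/3$. We get $R\in\R_k$ such that, for all $x\in D^k$,
\[
x\in R\iff\Gamma x\in R'.
\]
This is one half of the claim. The other half is proved in the same way, using $S$ and $\nu$.

\smallskip
e) \emph{Conclusion.} Take $\Gamma_1,\dots,\Gamma_{2r+1}$ from Lemma \ref{flow}. The composition
\[
\Gamma_{2r+1}\Gamma_{2r}^{-1}\cdots\Gamma_2^{-1}\Gamma_1
\]
is an $\Lang$-isomorphism from $A$ onto $B$. By d), it carries the traces of the members of $\R_k$ on $A^k$ onto the traces of the members of $\R'_k$ on $B^k$. By elementarity, distinct members of $\R_k$ have distinct traces, and likewise for $\R'_k$. So the many-sorted structures $(A,(\R_k))$ and $(B,(\R'_k))$ are isomorphic. By \L o\'s's theorem they are elementarily equivalent to $(M^\U)^{\rm II}$ and $(N^\V)^{\rm II}$, respectively. Hence $M^\U\equiv_2N^\V$. The last assertion is the case of principal ultrafilters.
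\end{proof}

\section{Some consequences}\label{sec:cons}

\subsection{Duals of ultrapowers and axiomatizability}

\begin{theorem}\label{dual}
There is a separable Banach space $X$ such that, for every countably incomplete ultrafilter $\U$, the spaces $(X_\U)^*$ and $(X^*)_\U$ have no isomorphic ultrapowers.
\end{theorem}

\begin{proof}
Take the empty language and $X=X(\nat)$. The set $\nat^\U$ is uncountable, and countability is a second order property. By Theorem \ref{main}, $(X_\U)^*\not\sim X^*$. On the other hand $(X^*)_\U\sim X^*$.
\end{proof}

\begin{corollary}
There is an axiomatizable class $\C$ of Banach spaces with the following property. Any class which is closed under ultrapowers, and contains all isometric preduals of members of $\C$, contains a space whose dual is not isomorphic to any member of $\C$.
\end{corollary}

\begin{proof}
Take $\C=\{Z:Z\equiv X^*\}$, with $X$ as in Theorem \ref{dual}. A class as in the statement contains $X$, and therefore contains $X_\U$.
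\end{proof}

\subsection{Separable families}
We use back-and-forth systems in the sense of Karp \cite{K}, with finite sets as moves.

\begin{lemma}\label{game}
Suppose that there is a decreasing sequence $(\mathcal P_r)_{r\ge0}$ of nonempty sets of finite partial isomorphisms from $M$ to $N$ with the following property. For every finite subset $F$ of $M$ (resp.\ of $N$), each member of $\mathcal P_{r+1}$ extends to a member of $\mathcal P_r$ whose domain (resp.\ range) contains $F$. Then $X(M)\equiv X(N)$.
\end{lemma}

\begin{proof}
For $F\subset M$, let $X(F)$ be the subspace of vectors supported by tuples from $F$. By (S1)--(S4), its norm depends only on the structure induced on $F$. So a partial isomorphism $\theta$ induces an isometry from $X(\dom\theta)$ onto $X(\ran\theta)$. The union of the $X(F)$, $F$ finite, is dense in $X(M)$, and likewise for $N$. Hence the quantifiers $\sup$ and $\inf$ may be restricted to these unions. By induction on $r$, the isometry induced by $\theta\in\mathcal P_r$ preserves the values, computed in $X(M)$ and $X(N)$, of all formulas of quantifier depth at most $r$. Fact \ref{facts} ii) concludes the proof.
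\end{proof}

The lemma applies, for instance, to any two infinite sets without structure. There are only continuum many complete theories of Banach spaces, so the cardinality in the next theorem is the largest possible.

\begin{theorem}\label{family}
There are separable Banach spaces $X_\Lambda$, $\Lambda\subset\nat$, such that for all $\Lambda\ne\Lambda'$:

i) $X_\Lambda$ and $X_{\Lambda'}$ have isometric ultrapowers;

ii) $X_\Lambda^*$ is isometric to a contractively complemented subspace of $X_{\Lambda'}^*$;

iii) $X_\Lambda^*$ and $X_{\Lambda'}^*$ have no isomorphic ultrapowers.
\end{theorem}

\begin{proof}
The language has a binary parent relation and unary predicates $P_i$, $i\in\nat$. The structure $M_\Lambda$ is the disjoint union of countable rooted trees $P_i$. We describe them using labels, which are not part of the structure. The labels allowed in $P_i$ are the ordinals less than $\omega^2$, a symbol $\infty$, and also the ordinal $\omega^2$ if $i\in\Lambda$. We agree that $\alpha<\infty$ for every label $\alpha$, including $\infty$ itself. The root has label $\infty$. The children of a node with label $\alpha$ consist of countably infinitely many nodes with each allowed label $\beta<\alpha$. Put $X_\Lambda=X(M_\Lambda)$.

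A node has an ordinal label $\alpha$ iff the tree of its descendants is well founded and gives it rank $\alpha$. So the second order sentence ``$P_i$ contains a node of rank $\omega^2$'' holds in $M_\Lambda$ iff $i\in\Lambda$. Theorem \ref{main} gives iii).

For i), let $\mathcal P_r$ consist of the isomorphisms between finite subsets of $M_\Lambda$ and $M_{\Lambda'}$, both closed under ancestors, such that corresponding labels are equal or are both at least $\omega r$. Let $\theta\in\mathcal P_{r+1}$, and let $F\supset\dom\theta$ be finite and closed under ancestors. Call a label \emph{small} if it is less than $\omega(r+1)$. Choose an integer $c$ such that $\omega r+c$ exceeds all small labels occurring in $F$.

Map the new roots to roots. Treat the other new nodes $x$ in order of increasing depth, and map $x$ to an unused child of the image of its parent. If the label of $x$ is small, take a child with the same label. Otherwise take one with label $\omega r+c+h(x)$, where $h(x)$ is the number of descendants of $x$ in $F$. In both cases this label is less than the label of the image of the parent, so the child exists. The extension belongs to $\mathcal P_r$. Ranges are extended in the same way, and Lemma \ref{game} gives i).

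For ii), construct level by level an embedding $j:M_\Lambda\to M_{\Lambda'}$ which maps roots to roots, keeps the labels less than $\omega^2$, and changes the other labels to $\infty$. It induces an isometric embedding $X_\Lambda\to X_{\Lambda'}$, also denoted by $j$. The restrictions of $j$ to finite sets closed under ancestors belong to $\mathcal P_1$. So each finite $F\subset M_{\Lambda'}$ has an embedding $\theta_F$ into $M_\Lambda$ which agrees with $j^{-1}$ on $F\cap j(M_\Lambda)$. Take an ultrafilter refining the order filter of these finite sets. For $f\in X_\Lambda^*$ and finitely supported $x\in X_{\Lambda'}$, put $(Lf)(x)=\lim_Ff(\theta_Fx)$. This defines a contraction $L:X_\Lambda^*\to X_{\Lambda'}^*$ with $j^*L=\mathrm{Id}$, which proves ii).
\end{proof}

\begin{corollary}
There are two separable Banach spaces, each isometric to a contractively complemented subspace of the other, which have no isomorphic ultrapowers.
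\end{corollary}

\begin{proof}
Take two of the duals $Z_1,Z_2$ in Theorem \ref{family}, together with the four contractions which witness ii) in both directions. The L\"owenheim--Skolem theorem \cite[Proposition 7.3]{BBHU}, applied to this structure, gives separable subspaces $Y_1\equiv Z_1$ and $Y_2\equiv Z_2$ which these contractions map into each other. Since $Z_1\not\sim Z_2$, we have $Y_1\not\sim Y_2$.
\end{proof}

\subsection{The exact invariant}

\begin{theorem}\label{converse}
For structures $M,N$ in a finite relational language, the following assertions are equivalent:

i) $X(M)^*$ and $X(N)^*$ have isometric ultrapowers;

ii) $X(M)^*$ and $X(N)^*$ have isomorphic ultrapowers;

iii) $M\equiv_2N$.
\end{theorem}

\begin{proof}
Only iii)$\implies$i) remains to be proved. If $M$ is finite, then $M$ and $N$ are isomorphic. So assume that both are infinite. The structure $HF(M)$ of hereditarily finite sets over $M$ has the same cardinality as $M$, and a second order sentence characterizes it up to isomorphism over $M$. Hence $HF(M)\equiv_2HF(N)$.

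Let $X_0(M)$ be the dense subset of $X(M)$ consisting of the vectors with finitely many nonzero coordinates, all rational. The norm of such a vector is computable from its coordinates and from the finite substructure on which it is supported. Hence $X_0(M)$, its rational linear operations and the relation $\|x\|<r$, $r\in\mathbb Q$, are definable in $HF(M)$ by formulas independent of $M$.

Code $f\in X(M)^*$ by the set $\{(x,r)\in X_0(M)\times\mathbb Q:f(x)<r\}$. Being such a code, the rational linear operations on codes and the relation $\|f\|<r$ are then definable. Consider a sentence of continuous logic built with rational scalars and the connectives $0$, $1$, $t/2$ and $\max(t-t',0)$. By induction on formulas, the assertion that its value in $X(M)^*$ is less than a given rational is a second order sentence about $HF(M)$. Such sentences are uniformly dense among all sentences \cite[\S6]{BBHU}. Fact \ref{facts} ii) gives i).
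\end{proof}

Having cardinality $\aleph_1$ is a second order property. For the empty language we therefore get:

\begin{corollary}
The spaces $X(\aleph_1)$ and $X(2^{\aleph_0})$ have isometric ultrapowers. Their duals have isomorphic ultrapowers if and only if the continuum hypothesis holds.
\end{corollary}

The $\ell_1$-structure is used in an essential way in the proof of Theorem \ref{main}, where it provides the finite measure $\mu_0$. We do not know the answer to the following question.

\begin{question}
Does $X\sim Y$ imply $X^*\sim Y^*$ when both spaces are reflexive? When both have nontrivial type? When both are Banach lattices?
\end{question}

\end{document}
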